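\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathsf W}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Irreducible polynomial modules of the $q$-Onsager algebra]{Irreducible modules of the $q$-Onsager algebra\\ on multivariable orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac and Martin showed that the Gasper--Rahman polynomials in $N$ variables span a module of the $q$-Onsager algebra, and conjectured that it is generically irreducible. First, we disprove the conjecture: for $N\geq 2$ the module is never irreducible, and generically it is a direct sum of one-variable Askey--Wilson modules. Second, we study modules with parameters $a_1,\dots,a_{2N+2}$ in which both generators are $q$-difference operators on symmetric polynomials in $N$ variables. Such a module is irreducible if and only if $a_ra_sq^{2k}\neq1$ for all $r\neq s$ and $k\geq 0$. Third, the eigenspaces of one generator are identified with spaces of orthogonal polynomials, and a $q$-hypergeometric basis is given. Fourth, this family is shown to be complete: it contains every irreducible module in which that generator is diagonalizable with the eigenvalues and multiplicities of a generic Gasper--Rahman module.
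\end{abstract}

\maketitle

{\small MSC: 81R50; 81R10; 33D50; 39A13.}

{\small {\bf Keywords}: $q$-Onsager algebra; Irreducibility; Multivariable orthogonal polynomials; Basic hypergeometric series; Tridiagonal pairs}

\section{Introduction}
The $q$-Onsager algebra $O_q$ \cite{Ter,Bas} has two generators $\W_0,\W_1$. It underlies the tridiagonal pairs of $q$-Racah type and a class of integrable models that includes the open XXZ spin chain. Its basic infinite dimensional irreducible module is due to Terwilliger \cite{Ter}: on polynomials in one variable, $\W_0$ is multiplication by the variable and $\W_1$ is the Askey--Wilson operator.

Baseilhac and Martin \cite[Theorem 2.4]{BM} extended this construction to $N$ variables and $N+3$ parameters. In their module $\W_0$ is multiplication by $x_1$, and $\W_1$ is the $q$-difference operator of Iliev \cite{Il}, whose eigenfunctions are the Gasper--Rahman polynomials \cite{GR}. Generically, $\W_1$ has
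\begin{equation}\label{spectrum}
\text{eigenvalues}\quad\theta_n=\sigma q^{2n}+\sigma^{-1}q^{-2n}\quad\text{with multiplicities}\quad\binom{n+N-1}{n},\qquad n\geq0,
\end{equation}
for a scalar $\sigma$. They conjectured that the module is irreducible for generic parameters \cite[Section 6]{BM}.

Later work has mainly followed three directions. The first concerns finite dimensional irreducible modules, which are classified in \cite{IT,INT}. Multivariable special functions attached to these modules and to their $q=1$ analogues are obtained in \cite{BVZ,CGT,BC}. The second concerns the Gasper--Rahman polynomials. Groenevelt \cite{Gro} derived them from twisted primitive elements of a single copy of $U_q(\mathfrak{su}(1,1))$ acting on a tensor product, an interpretation which already points towards reducibility. The third starts from the root vectors and the Drinfeld presentation of $O_q$ \cite{BKo,LW}. It has recently produced homomorphisms of Gerasimov--Kharchev--Lebedev--Oblezin (GKLO) type from affine $\imath$quantum groups to algebras of $q$-difference operators \cite{LWW,LP,SSWX}.

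In this paper we settle the conjecture, and we determine all irreducible modules of the size that it predicts. The main results are the following.

(i) The conjecture is false. For $N\geq2$ and all parameter values, the module of \cite{BM} has an infinite filtration whose quotients are sums of one-variable modules (Theorem \ref{thmGR}).

(ii) There are modules $R_\varphi$ on the symmetric polynomials in $N$ variables, with parameters $a_1,\dots,a_{2N+2}$, in which both generators are explicit $q$-difference operators. With no restriction on the nonzero parameters, $R_\varphi$ is irreducible if and only if $a_ra_sq^{2k}\neq 1$ for all $r\ne s$ and all integers $k\geq0$ (Theorem \ref{thmirr}).

(iii) Suppose that the $\theta_n$ are distinct. Then every irreducible module in which $\W_1$ is diagonalizable with spectrum (\ref{spectrum}) is isomorphic to one of the $R_\varphi$. If arbitrary finite multiplicities are allowed, the irreducible modules are exactly the irreducible quotients of the $R_\varphi$ (Theorem \ref{thmclass}).

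We also show that the new modules keep the principal features of those of \cite{BM}. The eigenspaces of $\W_1$ are spaces of orthogonal polynomials, they have a $q$-hypergeometric basis satisfying recurrence relations, and in a second system of variables $\W_0$ is multiplication by the first variable.

The operators in (ii) are of GKLO type, and we do not claim as new that such operators represent $O_q$. They also have the form familiar from Sklyanin's separation of variables \cite{Sk}, whose link with Gustafson's integrals was found in \cite{DM}. We verify the defining relations directly, because we need a normalization that preserves polynomials.

Section 2 treats the Gasper--Rahman modules. Section 3 introduces $R_\varphi$ and proves the irreducibility criterion. Orthogonal polynomials are the subject of Section 4, and the classification is proved in Section 5. The last Section lists questions that remain open.

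\subsection{Notations}
Throughout, $q\in\C^*$ is not a root of unity, $\N=\{0,1,2,\dots\}$, and
\[
p=q^2,\qquad \delta=q-q^{-1},\qquad \kappa=\delta(q^2-q^{-2}),\qquad \chi(z)=z+z^{-1}.
\]
We put $x_i=\chi(z_i)$, and $T_i$ is the shift $z_i\mapsto pz_i$. We write $(a;p)_n=\prod_{k=0}^{n-1}(1-ap^k)$. An exponent $\pm$ inside such a symbol means the product over both signs. For a multi-index, $|\nu|=\sum_i\nu_i$, inequalities are componentwise, and $\epsilon_r$ is the $r$-th unit vector.

With $[X,Y]_q=qXY-q^{-1}YX$, the algebra $O_q$ is defined by
\begin{equation}\label{qDG}
[\W_i,[\W_i,[\W_i,\W_j]_q]_{q^{-1}}]=\rho\,[\W_i,\W_j],\qquad \{i,j\}=\{0,1\},
\end{equation}
where $\rho=-(q^2-q^{-2})^2=-(q+q^{-1})\kappa$. The three brackets may be applied in any order. Our generators and variables are twice those of \cite{BM}.

For $\sigma\in\C^*$ we put $\theta_n=\chi(\sigma p^n)$. We call $\sigma$ \emph{nonresonant} if the $\theta_n$, $n\in\N$, are distinct, that is, if $q^2\sigma^2\notin p^{-\N}$.

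\section{The structure of the Gasper--Rahman modules}
In this Section we recall the modules of \cite{BM} and decompose them. The tool is the reversal of the variables, which Gasper and Rahman \cite{GR} used to define a second system of orthogonal polynomials.

\subsection{Iliev's operator}
Given $\alpha_0,\dots,\alpha_{N+2}\in\C^*$, put
\[
a=\alpha_1,\quad b=\frac{\alpha_1}{\alpha_0^2},\quad c=\frac{\alpha_{N+1}\alpha_{N+2}}{\alpha_N},\quad d=\frac{\alpha_{N+1}}{\alpha_N\alpha_{N+2}},\quad \tau_{ij}=\frac{\alpha_j}{\alpha_i},\quad \sigma=\frac{\alpha_{N+1}}{q\alpha_0}.
\]
The nonzero numbers $a,b,c,d,\tau_{j,j+1}$ $(1\le j<N)$ and $\sigma$ are subject only to $abcd\,\tau_{1N}^2=q^2\sigma^2$. For a nonzero $\nu\in\{0,\pm1\}^N$ with support $i_1<\dots<i_s$, write $y_k=z_{i_k}^{\nu_{i_k}}$ and
\begin{multline*}
\Phi_\nu=(1-a\tau_{1i_1}y_1)(1-b\tau_{1i_1}y_1)(1-c\tau_{i_sN}y_s)(1-d\tau_{i_sN}y_s)\\
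\times\frac{\prod_{k=2}^s(\tau_{i_{k-1}i_k}y_{k-1}y_k;p)_2}{\prod_{k=1}^s(y_k^2;p)_2}.
\end{multline*}
Iliev's operator is
\begin{equation}\label{Iliev}
\mathbb D=\theta_0+\sigma^{-1}\sum_{\nu\ne0}\Phi_\nu\prod_{i:\,\nu_i\neq0}(T_i^{\nu_i}-1).
\end{equation}
The Askey--Wilson polynomial in $x=\chi(z)$, which is symmetric in its four parameters, is
\begin{multline}\label{AW}
\mathsf p_n(x;a,b,c,d)=a^{-n}\sum_{k=0}^n\frac{(p^{-n};p)_k(abcdp^{n-1};p)_k\,p^k}{(p;p)_k}(az^{\pm};p)_k\\
\times\prod_{t=b,c,d}(atp^k;p)_{n-k}.
\end{multline}

\begin{thm}[See \cite{Il} and \cite{BM}, Theorems 2.3 and 2.4]\label{thmBM}
The assignment $\W_0\mapsto x_1$, $\W_1\mapsto\mathbb D$ makes $\mathcal P=\C[x_1,\dots,x_N]$ an $O_q$-module. For $n\in\N^N$ and $l_j=n_1+\dots+n_{j-1}$, the polynomial
\[
Q_n=\prod_{j=1}^N\mathsf p_{n_j}\big(x_j;a\tau_{1j}p^{l_j},b\tau_{1j}p^{l_j},\tau_{j,j+1}z_{j+1},\tau_{j,j+1}z_{j+1}^{-1}\big),
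\]
with the last two parameters read as $c,d$ when $j=N$, satisfies $\mathbb DQ_n=\theta_{|n|}Q_n$.
\end{thm}

For $N=1$ we denote this module by $AW(a,b,c,d;\sigma)$.

\subsection{Decomposition into Askey--Wilson modules}
Let $\mathcal F_m\subset\mathcal P$ consist of the polynomials of total degree at most $m$ in $x_2,\dots,x_N$, and let $\mathcal F_{-1}=0$.

\begin{thm}\label{thmGR}
Let $N\geq2$. For all parameter values, each $\mathcal F_m$ is a submodule of $\mathcal P$, and $\mathcal F_m/\mathcal F_{m-1}$ is the direct sum of $\binom{m+N-2}{m}$ copies of
\begin{equation}\label{Am}
AW(a,b,c\tau_{1N}p^m,d\tau_{1N}p^m;\sigma p^m).
\end{equation}
In particular, $\mathcal P$ is never irreducible. If $\alpha_{N+1}^2/\alpha_j^2\notin p^{-\N}$ for $1\leq j<N$, then $\mathcal P\cong\bigoplus_m\mathcal F_m/\mathcal F_{m-1}$.
\end{thm}

\begin{proof}
The operator (\ref{Iliev}) is unchanged if we reverse the order of the $z_j$, reverse the order of the $\tau_{j,j+1}$, and exchange $(a,b)$ with $(c,d)$. Put $n'=(n_2,\dots,n_N)$, $m=|n'|$, $m_j=n_{j+1}+\dots+n_N$, and
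\[
\Pi_{n'}=\prod_{j=2}^N\mathsf p_{n_j}\big(x_j;c\tau_{jN}p^{m_j},d\tau_{jN}p^{m_j},\tau_{j-1,j}z_{j-1},\tau_{j-1,j}z_{j-1}^{-1}\big).
\]
By Theorem \ref{thmBM} in the reversed order, $\mathsf p_{n_1}(x_1;a,b,c\tau_{1N}p^m,d\tau_{1N}p^m)\,\Pi_{n'}$ is an eigenfunction of $\mathbb D$ with eigenvalue $\theta_{n_1+m}$. Its first factor has the same eigenvalue for the operator $\mathbb D_m$ representing $\W_1$ on (\ref{Am}). For generic parameters these first factors span $\C[x_1]$. Hence
\begin{equation}\label{split}
\mathbb D(f\,\Pi_{n'})=(\mathbb D_mf)\,\Pi_{n'},\qquad f\in\C[x_1],
\end{equation}
for generic parameters, and by continuity for all parameters.

By (\ref{AW}), the $j$-th factor of $\Pi_{n'}$ is a polynomial in $x_{j-1},x_j$ of total degree at most $n_j$. The coefficient of $x_j^{n_j}$ in it is $(p^{2m_j+n_j-1}\alpha_{N+1}^2/\alpha_{j-1}^2;p)_{n_j}$. Assume the last hypothesis of the theorem. Then these coefficients are nonzero, so $\Pi_{n'}$ has leading monomial $x^{n'}=x_2^{n_2}\cdots x_N^{n_N}$ in the lexicographic order with $x_N>\dots>x_1$. Thus the $\Pi_{n'}$ with $|n'|\leq m$ form a $\C[x_1]$-basis of $\mathcal F_m$, and (\ref{split}) gives the direct sum decomposition.

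Since $\Pi_{n'}$ has total degree $|n'|$, the $\Pi_{n'}$ and the $x^{n'}$ with $|n'|=m$ have the same $\C$-span modulo $\mathcal F_{m-1}$. Therefore
\[
\mathbb D(fx^{n'})\equiv(\mathbb D_mf)\,x^{n'}\pmod{\mathcal F_{m-1}}.
\]
This congruence extends to all parameters by continuity, and it proves the first assertion.
\end{proof}

\begin{rem}
The invariance of $\mathcal F_0=\C[x_1]$ can be read off from (\ref{Iliev}). On a function of $x_1$ only the terms $\nu=\pm\epsilon_1$ of the sum survive, and their coefficients depend on $z_1$ alone.
\end{rem}

\section{Irreducible modules and $q$-difference operators}
We now introduce the modules that replace $\mathcal P$, and decide when they are irreducible.

\subsection{Operators on symmetric polynomials}
Let $R=\C[e_1,\dots,e_N]$ be the ring of symmetric polynomials in $x_1,\dots,x_N$, where
\[
G(y)=\prod_{i=1}^N(y-x_i)=y^N-e_1y^{N-1}+\dots+(-1)^Ne_N.
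\]
The \emph{degree} of $f\in R$ is its total degree in $e_1,\dots,e_N$, which equals its degree in $x_1$. The elements of degree at most $n$ form the space $R_{\leq n}$. We allow $N=0$, with $R=\C$ and $e_1=0$.

A \emph{datum of rank $N$} is a Laurent polynomial $\varphi=q\sigma z^{N+1}+\dots+(q\sigma)^{-1}z^{-N-1}$ with $\sigma\in\C^*$. Equivalently,
\begin{equation}\label{phi}
\varphi(z)=\frac{z^{-N-1}}{q\sigma}\prod_{r=1}^{2N+2}(1-a_rz),\qquad a_1a_2\cdots a_{2N+2}=q^2\sigma^2 .
\end{equation}
Put $s_\pm=\sum_ra_r^{\pm1}$ and consider the differential
\[
\Omega=\frac{\varphi(z)}{(qz-q^{-1}z^{-1})\,G(\chi(z))}\,\frac{dz}{z}.
\]
Its expansions at $\infty$ and at $0$ have coefficients in $R$. They begin with
\begin{equation}\label{exp}
\sigma\big(1+(e_1-s_-)z^{-1}+\cdots\big)\frac{dz}z\quad\text{and}\quad-\sigma^{-1}\big(1+(e_1-s_+)z+\cdots\big)\frac{dz}z .
\end{equation}
The other poles of $\Omega$ lie in $Z=\{z_i,z_i^{-1}:1\le i\le N\}\cup\{q^{-1},-q^{-1}\}$. The residues $c_\zeta$ are
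\[
c_\zeta=\frac{\varphi(\zeta)}{(\zeta-\zeta^{-1})(q\zeta-q^{-1}\zeta^{-1})\prod_{j\neq i}(x_i-x_j)}\quad(\zeta=z_i^{\pm1}),
\qquad c_{\pm1/q}=\frac{\pm\varphi(\pm q^{-1})}{2G(\pm\chi(q))}.
\]
Put $T_\zeta=T_i^{\pm1}$ for $\zeta=z_i^{\pm1}$, and $T_\zeta=1$ for $\zeta=\pm q^{-1}$.

\begin{defn}
For a Laurent polynomial $g(w)$ and for $j\in\mathbb Z$, define
\begin{equation}\label{B}
B[g]=\sum_{\zeta\in Z}g(q\zeta)\,c_\zeta\,T_\zeta,\qquad B_j=B[w^j].
\end{equation}
\end{defn}

By the residue theorem and (\ref{exp}), we have $B[g]1\in R$, and
\begin{equation}\label{B1}
B_01=\theta_0,\qquad B_11=q\sigma(e_1-s_-).
\end{equation}
In particular $B_0=\theta_0+\sum_\zeta c_\zeta(T_\zeta-1)$, which is the Askey--Wilson operator when $N=1$.

More generally, let $F$ be a polynomial with $F(\pm\chi(q))\neq0$. Put $\mathbf F=\prod_iF(x_i)$ and $\psi_F(z)=F(\chi(pz))/F(\chi(z))$. Then $T_\zeta\mathbf F=\psi_F(\zeta)\mathbf F$ for all $\zeta\in Z$, so
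\begin{equation}\label{res}
B[g]\,\mathbf F=-\mathbf F\sum_{u}\Res_{z=u}\,g(qz)\psi_F(z)\,\Omega,
\end{equation}
where $u$ runs over $0$, $\infty$ and the zeros of $F(\chi(z))$.

To handle the denominators in (\ref{B}), let $N\geq1$ and $S=R[z_1^{\pm1}]$. This is the ring of Laurent polynomials in $z_1$ whose coefficients are symmetric polynomials in $x_2,\dots,x_N$. The minimal polynomial $z^NG(\chi(z))$ of $z_1$ over $R$ is monic with constant term $1$. So any $2N$ consecutive powers of $z_1$ form an $R$-basis of $S$. For $h\in R[z^{\pm1}]$ put
\[
\tr h(z_1)=\sum_{\zeta=z_i^{\pm1}}\Res_{z=\zeta}\frac{h(z)}{G(\chi(z))}\frac{dz}z .
\]
By the residue theorem, $\tr$ is an $R$-linear map $S\to R$, with $\tr z_1^k=0$ for $|k|<N$ and $\tr z_1^N=1$. The matrix $(\tr z_1^{i+j-N+1})_{0\leq i,j<2N}$ is therefore invertible over $R$. In other words, \emph{the pairing $\tr(hh')$ on $S$ is perfect}.

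Finally, for a polynomial $f$ in the $x_i$ put
\[
\partial f=\frac{T_1f-f}{qz_1-q^{-1}z_1^{-1}}.
\]
Since $\chi(pz)-\chi(z)=\delta(qz-q^{-1}z^{-1})$, we have $\partial R\subseteq S$.

\begin{lem}\label{lempol}
For $N\geq1$ and $f\in R$,
\begin{equation}\label{trace}
B[g]f=(B[g]1)f+\tr\big(g(qz_1)\varphi(z_1)\,\partial f\big).
\end{equation}
Hence $B[g]$ preserves $R$. Moreover $(B_0-\theta_n)R_{\leq n}\subseteq R_{\leq n-1}$.
\end{lem}

\begin{proof}
The trace in (\ref{trace}) equals $\sum_\zeta g(q\zeta)c_\zeta(T_\zeta f-f)$, term by term. For the last assertion let $z_1\to\infty$. Then $c_{z_1}\to\sigma$, $c_{1/z_1}\to\sigma^{-1}$, and all other $c_\zeta$ tend to $0$. So for $f\in R_{\le n}$, the coefficient of $x_1^n$ in $B_0f$ is $\sigma p^n+\sigma^{-1}p^{-n}$ times that in $f$.
\end{proof}

\subsection{The action of the $q$-Onsager algebra}
For $u(w,w')=\sum u_{ij}w^iw'^j$, write $BB[u]=\sum u_{ij}B_iB_j$. Put $k(w,w')=qw-q^{-1}w'$ and
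\[
\Theta(w)=\frac{\varphi(q^{-1}w)\,\varphi(q^{-1}w^{-1})}{G(\chi(q^{-1}w))\,G(\chi(qw))}=\Theta(w^{-1}).
\]
At $w=0$ we have
\begin{equation}\label{Theta}
w^2\Theta(w)=\frac{\prod_r(1-q^{-1}a_rw)(1-qa_r^{-1}w)}{\prod_{\zeta=z_i^{\pm1}}(1-q^{-1}\zeta w)(1-q\zeta w)}=1+\sum_{n\geq1}\Theta_nw^n,\qquad\Theta_n\in R.
\end{equation}

\begin{lem}\label{lemquad}
If $h(w,w')$ is a symmetric Laurent polynomial, then $BB[kh]$ is multiplication by
\[
\delta\,\Res_{w=0}\frac{h(w,w^{-1})\,\Theta(w)}{1-w^2}\,dw .
\]
\end{lem}

\begin{proof}
The operator $BB[kh]$ is the sum over $\zeta,\zeta'\in Z$ of
\[
(kh)(w,w')\,c_\zeta\,T_\zeta(c_{\zeta'})\,T_\zeta T_{\zeta'},\qquad w=q\zeta,\quad w'=q\,T_\zeta(\zeta').
\]
Suppose first that $\zeta'\neq\zeta^{\pm1}$. Then $w'=q\zeta'$ and
\[
\frac{T_\zeta(c_{\zeta'})}{c_{\zeta'}}=\frac{\chi(\zeta')-\chi(\zeta)}{\chi(\zeta')-\chi(p\zeta)},
\]
where both sides equal $1$ if $\zeta=\pm q^{-1}$. Because
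\begin{equation}\label{factor}
\chi(q^{-1}w')-\chi(qw)=-k(w,w')\big(1-(ww')^{-1}\big),
\end{equation}
the term is antisymmetric in $\zeta,\zeta'$. These terms therefore cancel in pairs. If $\zeta'=\zeta=z_i^{\pm1}$, then $w'=pw$ and $k(w,w')=0$.

In the remaining terms $w'=w^{-1}$ and $T_\zeta T_{\zeta'}=1$. Put $\Xi=h(w,w^{-1})\Theta(w)\,dw/(w^2-1)$. For $\zeta=z_i^{\pm1}$ and $\zeta'=\zeta^{-1}$, we use $G(\chi(qw))=\delta(w-w^{-1})\prod_{j\neq i}(\chi(qw)-x_j)$ at $w=q\zeta$ to get
\[
k(w,w^{-1})\,c_\zeta\,T_\zeta(c_{\zeta'})=\frac{\delta\,\varphi(q^{-1}w)\varphi(q^{-1}w^{-1})}{(\zeta-\zeta^{-1})G'(x_i)\,(w-w^{-1})\,G(\chi(qw))}.
\]
So this term equals $\delta\Res_{w=q\zeta}\Xi$. For $\zeta=\zeta'=\pm q^{-1}$ the term is $\pm\delta h(\pm1,\pm1)c_\zeta^2=\frac\delta2\Res_{w=\pm1}\Xi$. The differential $\Xi$ is invariant under $w\mapsto w^{-1}$. Hence the total is $\delta/2$ times the sum of all its residues in $\C^*$, which equals $-\delta\Res_{w=0}\Xi$.
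\end{proof}

\begin{prop}[Compare \cite{LWW,LP}]\label{prophom}
The assignment $\W_0\mapsto B_1$, $\W_1\mapsto B_0$ makes $R$ an $O_q$-module, denoted by $R_\varphi$. The image of $O_q$ contains every $B[g]$ and every multiplication by an element of $R$.
\end{prop}

\begin{proof}
Lemma \ref{lemquad} with $h=(ww')^j$ shows that
\begin{equation}\label{H}
[B_{j+1},B_j]_q=H:=\delta\Theta_1=(q^2-q^{-2})e_1-\delta(qs_-+q^{-1}s_+)
\end{equation}
for every $j$. From (\ref{B}) we get $[B[g],e_1]=\delta B[(w-w^{-1})g]$, so
\begin{equation}\label{BH}
[B_j,H]=\kappa(B_{j+1}-B_{j-1}).
\end{equation}
By (\ref{H}), $[B_j,B_{j-1}]_q=H=-[B_j,B_{j+1}]_{q^{-1}}$. Consequently
\begin{align*}
[B_j,[B_j,[B_j,B_{j-1}]_q]]_{q^{-1}}&=\kappa[B_j,B_{j+1}-B_{j-1}]_{q^{-1}}=-\kappa(q+q^{-1})[B_j,B_{j-1}],\\
[B_j,[B_j,[B_j,B_{j+1}]_{q^{-1}}]]_{q}&=\kappa[B_j,B_{j-1}-B_{j+1}]_{q}=-\kappa(q+q^{-1})[B_j,B_{j+1}].
\end{align*}
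The first line with $j=1$ and the second with $j=0$ are the relations (\ref{qDG}).

By (\ref{H}) and (\ref{BH}), the image contains $H$ and all $B_j$. Lemma \ref{lemquad} with $h=w^n+w'^n$, $n\geq1$, shows that it contains $\Theta_{n+1}+\Theta_{n-1}+\cdots$, and hence every $\Theta_n$. Up to an additive constant, the coefficient of $w^n$ in the logarithm of (\ref{Theta}) is $n^{-1}(q^n+q^{-n})\sum_i\chi(z_i^n)$. These elements generate $R$.
\end{proof}

\subsection{The irreducibility criterion}
By Proposition \ref{prophom}, every submodule of $R_\varphi$ is an ideal. We shall restrict such an ideal to lines, and then apply the following one-variable statement.

\begin{lem}\label{lemone}
Suppose that $a_ra_s\notin p^{-\N}$ for all $r\neq s$. Let $F$ be a nonzero polynomial such that $F(x_1)$ divides $\varphi(z_1)\,\partial F(x_1)$ in $\C[z_1^{\pm1}]$. Then $F$ is constant.
\end{lem}

\begin{proof}
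Let $o(\zeta)$ be the order of $F(\chi(z))$ at $\zeta\in\C^*$. Then $o(\zeta)=o(\zeta^{-1})$, and $o(\pm1)$ is even. Since $F(\chi(z))$ divides $\varphi(z)F(\chi(pz))$,
\begin{equation}\label{order}
o(\zeta)\leq\operatorname{ord}_\zeta\varphi+o(p\zeta).
\end{equation}
As $o$ has finite support, iteration gives $o(\zeta)\leq|I(\zeta)|$, where $I(\zeta)=\{r:a_r\zeta\in p^{-\N}\}$.

Suppose that $o(\zeta)>0$. Then $I(\zeta)$ and $I(\zeta^{-1})$ are nonempty. For $r\in I(\zeta)$ and $s\in I(\zeta^{-1})$ we have $a_ra_s\in p^{-\N}$, so $r=s$. Thus $I(\zeta)=I(\zeta^{-1})=\{r\}$ for some $r$. In particular, every zero of $F(\chi(z))$ is simple.

Write $a_r\zeta p^k=a_r\zeta^{-1}p^l=1$ with $k,l\in\N$. Replacing $\zeta$ by $\zeta^{-1}$ if necessary, we may assume that $m=k-l\geq0$. Then $\zeta=\pm q^{-m}$. We have $\varphi(p^j\zeta)\neq0$ for $0\leq j<k$, so (\ref{order}) gives $o(p^j\zeta)=1$ for $0\leq j\leq k$.

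If $m$ is even, the choice $j=m/2$ gives $o(\pm1)=1$, which is impossible. If $m$ is odd, the choice $j=(m-1)/2<k$ gives a simple zero $u=\pm q^{-1}$ with $\varphi(u)\neq0$. The value of $\partial F$ at $u$ is $\delta F'(\chi(u))\neq0$, and this contradicts the divisibility.
\end{proof}

\begin{thm}\label{thmirr}
Let $\varphi$ be any datum (\ref{phi}) of rank $N\geq1$. The $O_q$-module $R_\varphi$ is irreducible if and only if
\begin{equation}\label{crit}
a_ra_s\notin q^{-2\N}\qquad\text{for all}\quad 1\leq r<s\leq2N+2.
\end{equation}
\end{thm}

\begin{proof}
Assume (\ref{crit}), and let $J\neq0$ be a submodule. It is an ideal stable under all $B[g]$. For $f\in J$, formula (\ref{trace}) gives $\tr(h\varphi(z_1)\partial f)\in J$ whenever $h$ is a power of $z_1$, and hence for all $h\in S$. Since the trace pairing is perfect,
\begin{equation}\label{JS}
\varphi(z_1)\,\partial f\in JS\qquad(f\in J).
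\end{equation}
Give $x_2,\dots,x_N$ arbitrary complex values. The resulting map $R\to\C[x_1]$ is onto, because $e_1$ goes to $x_1$ plus a constant. The image of $J$ is thus an ideal $(F)$. By (\ref{JS}) and Lemma \ref{lemone}, $F$ is a constant, possibly zero.

So every line parallel to the $x_1$-axis is either contained in the zero set of $J$ in $\C^N$ or disjoint from it. By symmetry the same holds for each axis, and the zero set is empty or all of $\C^N$. As $J\neq0$, it is empty. The map $(e_1,\dots,e_N):\C^N\to\C^N$ is onto, so $J=R$ by the Nullstellensatz.

Conversely, suppose for instance that $a_1a_2p^m=1$ with $m\in\N$. Let $F(\chi(z))=(a_1z^\pm;p)_{m+1}$. Then
\[
\psi_F(z)=p^{-m-1}\frac{(1-a_1p^{m+1}z)(1-a_2p^{m+1}z)}{(1-a_1z)(1-a_2z)},
\]
so $\varphi\psi_F-\varphi$ is a Laurent polynomial. It vanishes at $z=\pm q^{-1}$ when $F(\pm\chi(q))\neq0$, and hence always, by continuity in $a_1$ with $a_1a_2$ fixed. Thus $F(x_1)$ divides $\varphi(z_1)\partial F(x_1)$. For $f\in R$ we have
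\[
\partial(\mathbf Ff)=F(x_2)\cdots F(x_N)\big(\partial F(x_1)\cdot T_1f+F(x_1)\,\partial f\big),
\]
so $\varphi(z_1)\partial(\mathbf Ff)\in\mathbf FS$. By (\ref{trace}), $\mathbf FR$ is a nonzero proper submodule.
\end{proof}

\section{Orthogonal polynomials and a $q$-hypergeometric basis}
From now on $\sigma$ is nonresonant. Let $\mathcal C_\sigma$ be the class of $O_q$-modules $V=\bigoplus_{n\geq0}V_n$ in which $\W_1$ acts on $V_n$ as $\theta_n$. Let $E_n$ be the projector onto $V_n$. Relation (\ref{qDG}) gives
\[
(\theta_m-\theta_{n-1})(\theta_m-\theta_n)(\theta_m-\theta_{n+1})E_m\W_0E_n=0,
\]
and $\theta_m=\theta_{-1}$ is possible only for $m\leq1$. Hence $\W_0$ is block tridiagonal:
\begin{equation}\label{tri}
E_m\W_0E_n=0\qquad\text{if}\quad|m-n|>1 .
\end{equation}
When $V_0=\C v$ is one-dimensional, we define the functional $\omega$ by $E_0f=\omega(f)v$.

By Lemma \ref{lempol}, $R_\varphi$ lies in $\mathcal C_\sigma$, with $R_{\leq n}=V_0\oplus\dots\oplus V_n$ and $v=1$. In particular $\W_1$ has the spectrum (\ref{spectrum}). Every submodule is the sum of its eigenspaces, and $1$ generates $R_\varphi$. So a submodule is proper exactly when it lies in $\ker\omega$. Therefore $R_\varphi$ has a unique maximal submodule $J_\varphi$, and a unique irreducible quotient $L_\varphi=R_\varphi/J_\varphi$.

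\subsection{Orthogonality}
The relevant weight is the integrand of Gustafson's $q$-beta integral of type $C_N$ \cite{Gu}:
\[
\Delta=\prod_{i<j}(z_i^\pm z_j^\pm;p)_\infty\prod_{i=1}^N\frac{(z_i^{\pm2};p)_\infty}{\prod_{r=1}^{2N+2}(a_rz_i^\pm;p)_\infty}.
\]

\begin{prop}\label{proporth}
The eigenspaces $V_n$ of $R_\varphi$ are mutually orthogonal for the form $(f,g)\mapsto\omega(fg)$. The radical of this form is $J_\varphi$. For $N\ge1$ it is thus nondegenerate exactly when (\ref{crit}) holds. If $q$ and all $a_r$ lie in $(0,1)$, then $\omega$ is the normalized integral against $\Delta$ over the torus $|z_i|=1$.
\end{prop}

\begin{proof}
First let $q,a_r\in(0,1)$. With $z=z_1$, both $T_1\Delta/\Delta$ and $c_{z}/T_1(c_{1/z})$ are equal to
\[
(pz^2)^{-N-1}\,\frac{pz-p^{-1}z^{-1}}{z-z^{-1}}\prod_r\frac{1-a_rz}{1-a_r/(pz)}\prod_{j\neq1}\frac{\chi(pz)-x_j}{\chi(z)-x_j}.
\]
So $T_1(\Delta c_{1/z})=\Delta c_z$. This function is holomorphic for $1\leq|z|\leq p^{-1}$: the denominator of $c_z$ cancels against zeros of $\Delta$, and the poles $z=a_r^{-1}$ cancel against $\varphi$. Shifting the contour gives $\int\Delta c_z(T_1f)g=\int\Delta c_{1/z}f\,T_1^{-1}g$, and similarly for the other variables. Hence $B_0=\theta_0+\sum c_\zeta(T_\zeta-1)$ is symmetric for the integral. The integral therefore vanishes on $V_n$ for $n>0$, and it is a positive multiple of $\omega$. This proves, for these parameters, the first of the identities
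\begin{equation}\label{adj}
\omega(g\,B_0f)=\omega(f\,B_0g),\qquad\omega(g\,B_1f)=\omega(f\,B_{-1}g).
\end{equation}
For $f\in V_n$ and $g\in V_m$, the two expressions $H=[B_1,B_0]_q=[B_0,B_{-1}]_q$ give
\[
(q\theta_n-q^{-1}\theta_m)\,\omega(g\,B_1f)=\omega(Hfg)=(q\theta_n-q^{-1}\theta_m)\,\omega(f\,B_{-1}g).
\]
So the second identity holds for such parameters outside a countable union of hypersurfaces.

On $R_{\leq n}$ we have $E_0=\prod_{k=1}^n(B_0-\theta_k)/(\theta_0-\theta_k)$. For fixed $f$ and $g$, all terms of (\ref{adj}) are thus rational in $q,\sigma,a_1,\dots,a_{2N+1}$ and regular at nonresonant points. Hence (\ref{adj}) holds in general.

It follows that the $V_n$ are orthogonal, and that the radical is a submodule contained in $\ker\omega$. So the radical lies in $J_\varphi$. Conversely, $J_\varphi$ is an ideal contained in $\ker\omega$, so it lies in the radical.
\end{proof}

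Under (\ref{crit}), $V_n$ is therefore the space of orthogonal polynomials of degree $n$ in $e_1,\dots,e_N$. As $e_kV_n$ is orthogonal to $R_{\leq n-2}$, multiplication by each $e_k$ is then block tridiagonal.

\subsection{An explicit basis}
For $\nu\leq\mu$ in $\N^N$, define
\[
f_\nu=\prod_{i=1}^N\prod_{r=1}^N(a_rz_i^\pm;p)_{\nu_r},\qquad P_\mu=\sum_{\nu\leq\mu}C_\mu(\nu)f_\nu,
\]
where
\begin{multline*}
C_\mu(\nu)=p^{|\nu|}(\sigma^2p^{|\mu|};p)_{|\nu|}\prod_{1\le r<s\leq N}\frac{a_rp^{\nu_r}-a_sp^{\nu_s}}{(a_r-a_s)\,(a_ra_s;p)_{\nu_r+\nu_s}}\\
\times\prod_{r,s=1}^N\frac{(p^{-\mu_s}a_r/a_s;p)_{\nu_r}}{(pa_r/a_s;p)_{\nu_r}}\ \prod_{r=1}^N\prod_{s=N+1}^{2N+2}\frac1{(a_ra_s;p)_{\nu_r}}.
\end{multline*}
This is a multiple ${}_4\phi_3$ series of the kind studied in \cite{Sch,Bh}. For $N=1$ it is proportional to (\ref{AW}).

\begin{prop}\label{propbasis}
Suppose that $a_ra_s\notin p^{-\N}$ for all $r,s$, and that $a_r/a_s\notin p^{\mathbb Z}$ for $r<s\leq N$. Then the $P_\mu$ form a basis of $R_\varphi$, and $\W_1P_\mu=\theta_{|\mu|}P_\mu$. Each of $\W_0P_\mu,\ e_1P_\mu,\dots,e_NP_\mu$ is a linear combination of the polynomials
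\[
P_{\mu+\epsilon_r},\qquad P_{\mu+\epsilon_r-\epsilon_s},\qquad P_{\mu+\epsilon_r-\epsilon_s-\epsilon_t}\qquad(1\le r,s,t\leq N).
\]
\end{prop}

\begin{proof}
At the point $z_i=a_ip^{\mu_i}$, the polynomial $f_\nu$ vanishes unless $\nu\leq\mu$, and $f_\mu$ does not vanish. So the $f_\nu$ are independent. By counting, those with $|\nu|\leq n$ form a basis of $R_{\leq n}$.

Put $u_r=a_rp^{\nu_r}$. For $\mathbf F=f_\nu$ we have
\[
\psi_F(z)=\prod_{r=1}^N\frac{(1-u_rz)(1-a_r/(pz))}{(1-a_rz)(1-u_r/(pz))},
\]
and the poles at $a_r^{-1}$ cancel against $\varphi$. Also
\begin{equation}\label{raise}
f_{\nu+\epsilon_r}=u_r^N\,G(\chi(u_r))\,f_\nu.
\end{equation}
Take the residues in (\ref{res}) at $0$, $\infty$ and the points $u_r/p$. For generic parameters, and then by continuity, this gives $B_0f_\nu=\theta_{|\nu|}f_\nu+\sum_r\ell_r(\nu)f_{\nu-\epsilon_r}$, with
\[
\ell_r(\nu)=\sigma^{-1}\prod_{s>N}\Big(1-\frac{a_su_r}p\Big)\prod_{s\leq N}\Big(1-\frac{a_s}{u_r}\Big)\prod_{s\leq N,\,s\neq r}\frac{1-u_su_r/p}{1-u_s/u_r}.
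\]
With $v_s=a_sp^{\mu_s}$, cancellation of common factors yields
\[
\ell_r(\nu+\epsilon_r)\frac{C_\mu(\nu+\epsilon_r)}{C_\mu(\nu)}=\frac{1-\sigma^2p^{|\mu|+|\nu|}}{\sigma p^{|\mu|}}\cdot\frac{\prod_{s\le N}(u_r-v_s)}{u_r\prod_{s\le N,\,s\neq r}(u_r-u_s)},
\]
where both sides vanish if $\nu_r=\mu_r$. By the residue theorem for $t^{-1}\prod_s(t-v_s)/(t-u_s)$, the last fraction sums over $r$ to $1-p^{|\mu|-|\nu|}$. The whole sum over $r$ is then $\theta_{|\mu|}-\theta_{|\nu|}$, which is the eigenvalue equation. Since $C_\mu(\mu)\neq0$, the $P_\mu$ form a basis, and $f_\mu$ is a combination of the $P_\nu$ with $\nu\leq\mu$.

Interpolate $G(y)$ at the $N$ distinct points $\chi(u_r)$ and use (\ref{raise}). This shows that $e_kf_\nu$ is a combination of $f_\nu$ and the $f_{\nu+\epsilon_r}$. By (\ref{res}), $B_1f_\nu$ is a combination of $e_1f_\nu$, $f_\nu$ and the $f_{\nu-\epsilon_r}$. So a polynomial $P_{\mu'}$ occurs in $\W_0P_\mu$ or $e_kP_\mu$ only if $\mu'\leq\mu+\epsilon_r$ for some $r$. Block tridiagonality forces $|\mu'|\geq|\mu|-1$.
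\end{proof}

\subsection{The generator $\W_0$ as a multiplication operator}
In \cite{BM}, $\W_0$ is multiplication by a variable. The same is true of $R_\varphi$ in suitable variables. They come from a commuting family modelled on the elements $\W_{-k}$ of \cite{BK}.

\begin{prop}\label{propmult}
Let $N\ge1$ and assume (\ref{crit}). There is a degree-preserving linear bijection $\C[\xi_1,\dots,\xi_N]\to R_\varphi$ under which $\W_0$ becomes multiplication by $\xi_1$. Under it, the $V_n$ become the spaces of orthogonal polynomials in $\xi_1,\dots,\xi_N$ for a nondegenerate moment functional.
\end{prop}

\begin{proof}
Write $X=\chi(q^{-1}w)$ and $X'=\chi(q^{-1}w')$, and expand all expressions in $y^{-1}$ and $y'^{-1}$. For $j=0,1$ put $t^{(j)}(y)=G(y)B[w^j/(y-X)]$. From (\ref{B}),
\begin{equation}\label{BG}
B[g]\,G(y)=G(y)\,B\Big[g\,\frac{y-\chi(qw)}{y-X}\Big].
\end{equation}
It follows that
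\[
[t^{(j)}(y),t^{(j)}(y')]=G(y)G(y')\,BB\Big[\frac{(ww')^j\,(y-y')\,(X'-\chi(qw))}{(y-X)(y'-X)(y-X')(y'-X')}\Big].
\]
By (\ref{factor}), the kernel is $kh$ with $h$ symmetric and $h(w,w^{-1})=0$. So the commutator vanishes by Lemma \ref{lemquad}. Thus $t^{(0)}(y)$ commutes with its leading coefficient $B_0$. Likewise the coefficients of $t^{(1)}(y)=\sum_{k\geq1}t_ky^{N-k}$ commute with each other, and $t_1=B_1$.

Formula (\ref{BG}) also gives $[B_0,G(y)]_q=\delta y\,t^{(0)}(y)-(q^2-q^{-2})\,t^{(1)}(y)$. Hence
\[
E_m\,t^{(1)}(y)E_n=-\frac{q\theta_m-q^{-1}\theta_n}{q^2-q^{-2}}\,E_mG(y)E_n\qquad(m\neq n).
\]
For $m=n\pm1$ the scalar factor is $-q(\sigma p^n)^{\pm1}$. So for $k\leq N$, the operator $t_k$ is block tridiagonal, and its off-diagonal blocks are nonzero multiples of those of $e_k$.

Comparing raising blocks, we see that $Q\mapsto Q(t_1,\dots,t_N)1$ is a degree-preserving bijection. As moment functional take $Q\mapsto\omega(Q(t)1)$. For $f\in V_n$, the number $\omega(t^\mu f)$ is zero if $|\mu|<n$. Comparing lowering blocks, it is a nonzero multiple of $\omega(e^\mu f)$ if $|\mu|=n$. Orthogonality and nondegeneracy now follow from Proposition \ref{proporth}.
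\end{proof}

\section{Classification and the relation with tridiagonal pairs}
We now show that the $L_\varphi$ exhaust the irreducible modules of $\mathcal C_\sigma$ with $V_0\ne0$ and finite dimensional eigenspaces. To each such module we attach a rational function, which we then compute for $R_\varphi$.

\subsection{The lowest eigenspace}
Write a word in two letters as a product of alternating powers, with positive exponents $i_1,\dots,i_r$. Call it \emph{unimodal} if it is empty or if $i_1<\dots<i_t\geq i_{t+1}\geq\dots\geq i_r$ for some $t$.

\begin{thm}[See \cite{ITshape}, Lemma 2.28 and Theorem 2.29]\label{thmIT}
If $q$ is not a root of unity, the algebra defined by (\ref{qDG}) with $\rho$ replaced by $0$ is spanned by the unimodal words.
\end{thm}

For $V\in\mathcal C_\sigma$, let $M_k=E_0\W_0^kE_0\in\operatorname{End}(V_0)$. We give $M_k$ weight $k$. The next lemma is an infinite dimensional form of a fact known for tridiagonal pairs \cite{ITshape,NT,INT}.

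\begin{lem}\label{lemword}
Let $u$ be a word in $\W_0$, $\W_1$ and the $E_n$, with $k$ letters $\W_0$. Then $E_0uE_0$ is a linear combination of the ordered products $M_{k_1}\cdots M_{k_j}$, $k_1\geq\dots\geq k_j\ge1$, of weight at most $k$. The coefficients can be chosen independently of $V\in\mathcal C_\sigma$.
\end{lem}

\begin{proof}
By (\ref{tri}), every projector in $u$ is applied to vectors of $V_0+\dots+V_k$, where it agrees with a fixed polynomial in $\W_1$. So we may assume that $u$ is a word in $\W_0,\W_1$.

We argue by induction on the length, working modulo shorter words with at most $k$ letters $\W_0$. The left sides of (\ref{qDG}) are homogeneous in each letter, and the right sides arise from them by deleting letters. By Theorem \ref{thmIT} we may thus assume that $u$ is unimodal. A letter $\W_1$ at either end may be replaced by $\theta_0$. So let $u=\W_0^{i_1}\W_1^{i_2}\cdots\W_0^{i_r}$.

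If $r\geq3$ and $i_1<i_2$, replace $\W_1^{i_2}$ by $\prod_{n=0}^{i_2-1}(\W_1-\theta_n)$. The result is zero, because $E_0\W_0^{i_1}E_n=0$ for $n>i_1$.

Otherwise $i_1\geq\dots\geq i_r$. Replace each factor $\W_1^i$ by $\prod_{n=1}^i(\W_1-\theta_n)$, which acts on $V_0+\dots+V_i$ as a fixed multiple of $E_0$. Reading the word from the right, we obtain a fixed multiple of $M_{i_1}M_{i_3}\cdots M_{i_r}$.
\end{proof}

\subsection{A rational function attached to a module}
Let $V\in\mathcal C_\sigma$ with $V_0=\C v$ one-dimensional, so that the $M_k$ are scalars. Define $Y\in\operatorname{End}(V_1)$ and two constants by
\[
Y=\frac{(\theta_1-\theta_2)E_1\W_0+(\theta_1-\theta_0)M_1}{\kappa},\qquad\lambda=q\sigma-\frac1{q\sigma},\qquad\gamma=\frac{1-q^4\sigma^2}{q^2\sigma\delta}.
\]
Both constants are nonzero by nonresonance, and $\theta_1-\theta_0=\delta\lambda$. Put
\begin{equation}\label{mV}
m_V(y)=M_1+\gamma\,\omega\big(\W_0(y-Y)^{-1}E_1\W_0v\big)=\sum_{k\geq1}m_ky^{1-k}.
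\end{equation}
If $\dim V_1<\infty$, this is a rational function, regular at $\infty$, whose denominator has degree at most $\dim V_1$.

For a datum $\varphi$ of rank $N$, define polynomials $\varphi_j$ by
\[
\varphi_j(\chi(z))=\frac{z^j\varphi(z)-z^{-j}\varphi(z^{-1})}{z-z^{-1}}.
\]
Then $\varphi_1+\varphi_{-1}=y\varphi_0$ and $\varphi(z)=\varphi_1(\chi(z))-z^{-1}\varphi_0(\chi(z))$. Their leading terms are
\begin{equation}\label{lead}
\varphi_0=\lambda y^N-\big(q\sigma s_--(q\sigma)^{-1}s_+\big)y^{N-1}+\cdots,\qquad\varphi_1=q\sigma y^{N+1}+\cdots.
\end{equation}
We call $\varphi$ \emph{reduced} if $a_ra_s\neq1$ for $r\neq s$. This says that no factor $\chi(z)-\chi(a)$ divides $\varphi$. Since $1,z^{-1}$ is a basis of $\C[z^{\pm1}]$ over $\C[\chi(z)]$, it is equivalent to the coprimality of $\varphi_0$ and $\varphi_1$.

\begin{prop}\label{propm}
For $V=R_\varphi$,
\begin{equation}\label{mphi}
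m_V(y)=\lambda\,\frac{\varphi_1(y)}{\varphi_0(y)}-q\sigma y .
\end{equation}
For fixed $\sigma$, this gives a bijection from the reduced data of all ranks to the rational functions regular at $\infty$. The rank is the degree of the denominator in lowest terms.
\end{prop}

\begin{proof}
Apply (\ref{res}) to $F(x)=y-x$, with $y=\chi(u)$. For $g=w^j$ the residues at $u^{\pm1}$ add up to $\delta q^j\varphi_j(y)/G(y)$. Those at $0$ and $\infty$ follow from (\ref{exp}). Writing $G=G(y)$, we obtain
\begin{align}
B_0G&=\theta_1G-\delta\varphi_0,\label{G0}\\
B_1G&=q^3\sigma\big(e_1-s_-+(1-q^{-2})y\big)G-q\delta\varphi_1,\label{G1}\\
B_{-1}G&=q^{-3}\sigma^{-1}\big(e_1-s_++(1-q^2)y\big)G-q^{-1}\delta\varphi_{-1}.\label{G2}
\end{align}
By (\ref{G0}), $\omega(G)=\varphi_0/\lambda$, so $\bar G:=E_1G=G-\varphi_0/\lambda$. Together with (\ref{lead}) and (\ref{B1}), this gives
\begin{equation}\label{M1}
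M_1=q\sigma(\omega(e_1)-s_-)=(s_--s_+)/\lambda .
\end{equation}

The element $K=[\W_1,[\W_1,\W_0]_{q^{-1}}]_q-\rho\W_0$ commutes with $\W_1$ by (\ref{qDG}). On $V_1$ it therefore acts as
\[
-(\delta^2\theta_1^2+\rho)E_1\W_0=(\theta_1-\theta_0)(\theta_1-\theta_2)E_1\W_0.
\]
By (\ref{H}) and (\ref{BH}), $K=\kappa(q^{-1}B_1+qB_{-1})-\delta HB_0$. Substituting (\ref{G0})--(\ref{G2}), we find, modulo $V_0$,
\[
\kappa^{-1}KG\equiv\Big(\delta\lambda y+\frac{\lambda(s_+-s_-)}{q+q^{-1}}\Big)G+\delta\varphi_0\,e_1 .
\]
Apply $E_1$, divide by $\delta\lambda$ and use (\ref{M1}). The result is $Y\bar G=y\bar G+\lambda^{-1}\varphi_0E_1e_1$. Since $E_1\W_01=q\sigma E_1e_1$,
\begin{equation}\label{Gbar}
\bar G=-\frac{\varphi_0}{q\sigma\lambda}\,(y-Y)^{-1}E_1\W_01 .
\end{equation}

Let $\Lambda=\omega(B_1\bar G)$. Computing $\omega(H\bar G)$ from both sides of (\ref{H}) gives
\[
(q^2-q^{-2})\,\omega(e_1\bar G)=(q\theta_1-q^{-1}\theta_0)\Lambda,
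\]
that is, $\omega(e_1\bar G)=q\sigma\Lambda$. Applying $\omega$ to (\ref{G1}) and using (\ref{M1}), we get
\[
(1-q^4\sigma^2)\Lambda=q\delta\big((M_1+q\sigma y)\varphi_0/\lambda-\varphi_1\big).
\]
In view of (\ref{Gbar}), this is (\ref{mphi}).

Finally, let $P/Q$ be a rational function in lowest terms, with $Q$ monic of degree $N$ and $\deg P\leq N$. For a reduced datum, (\ref{mphi}) and (\ref{lead}) force $\varphi_0=\lambda Q$ and $\varphi_1=q\sigma yQ+P$. Conversely, with this choice $\varphi_1(\chi(z))-z^{-1}\varphi_0(\chi(z))$ has extreme terms $q\sigma z^{N+1}$ and $(q\sigma)^{-1}z^{-N-1}$. So it is a reduced datum of rank $N$.
\end{proof}

\subsection{Completeness of the family}
We can now prove the last main result.

\begin{thm}\label{thmclass}
Let $\sigma$ be nonresonant. Let $V=\bigoplus_{n\geq0}V_n$ be an irreducible $O_q$-module in which $\W_1$ acts on $V_n$ as $\theta_n$, with $V_0\neq0$ and all $V_n$ finite dimensional. Then $V\cong L_\varphi$ for a unique reduced datum $\varphi$ with parameter $\sigma$. The rank of $\varphi$ is $\dim V_1$.

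In particular, for $N\geq1$, the irreducible modules in which $\W_1$ is diagonalizable with spectrum (\ref{spectrum}) are exactly the $R_\varphi$ of rank $N$ and parameter $\sigma$ that satisfy (\ref{crit}). These are pairwise nonisomorphic.
\end{thm}

\begin{proof}
Consider first the modules of $\mathcal C_\sigma$ with $\dim V_0=1$. By (\ref{mV}) and Lemma \ref{lemword},
\[
m_k=b_kM_k+(\text{a polynomial in }M_1,\dots,M_{k-1}),
\]
with coefficients independent of the module. By Proposition \ref{propm}, $(m_1,\dots,m_k)$ takes every value in $\C^k$ on the modules $R_\varphi$. By induction, every $b_k$ is nonzero: otherwise $m_k$ would be a function of $m_1,\dots,m_{k-1}$. Hence $m_V$ determines all the $M_k$. Also, $(M_1,\dots,M_k)$ takes every value in $\C^k$ on the $R_\varphi$.

Next, by Lemma \ref{lemword}, the commutator $[M_k,M_l]$ equals a fixed combination of ordered products in all modules of $\mathcal C_\sigma$. This combination vanishes on every $R_\varphi$, so its coefficients are zero by the previous paragraph. Thus the $M_k$ commute in every module of $\mathcal C_\sigma$.

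Now let $V$ be as in the theorem, and let $v\in V_0$ be a common eigenvector of the $M_k$. Irreducibility and Lemma \ref{lemword} give $V_0=E_0O_qv=\C v$. The function $m_V$ is rational and regular at $\infty$. By Proposition \ref{propm}, it equals $m_{R_\varphi}=m_{L_\varphi}$ for a unique reduced $\varphi$.

So $V$ and $L_\varphi$ have the same $M_k$. By Lemma \ref{lemword}, they define the same functional $\pi(u)=\omega(uv)$ on $O_q$. In an irreducible module the annihilator of $v$ is $\{u:\pi(O_qu)=0\}$. Hence $V\cong L_\varphi$. Uniqueness holds because $m_V$ is an isomorphism invariant.

Let $N$ be the rank of $\varphi$. Then $\dim V_1\leq N$, since $V$ is a quotient of $R_\varphi$. Also $N\leq\dim V_1$, by (\ref{mV}) and Proposition \ref{propm}. Finally, if $V$ has the multiplicities (\ref{spectrum}), then $R_\varphi\to V$ is bijective on every eigenspace. The last assertion follows from Theorem \ref{thmirr}, since (\ref{crit}) implies that $\varphi$ is reduced.
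\end{proof}

\begin{rem}
The theorem covers all finite dimensional irreducible $O_q$-modules, that is, the tridiagonal pairs of $q$-Racah type. On such a module $\W_1$ is diagonalizable, with distinct eigenvalues $\theta_0,\dots,\theta_d$ for some $\sigma$ \cite[Section 1]{IT}. If $\sigma^2=p^{-k}$ with $k\geq1$, then $k\geq2d$. Reversing the order of the eigenvalues then replaces $\sigma$ by $\sigma^{-1}p^{-d}$, which is nonresonant. So the pair is induced by $B_1,B_0$ on the quotient of $R$ by an ideal, with $N=\dim V_1$ variables.
\end{rem}

\section{Perspectives}
We end with three questions that are not answered here.

{\it One system of variables:} In the variables of Section 3 both generators are $q$-difference operators, but $\W_0$ is not a multiplication. In the variables of Proposition \ref{propmult} it is a multiplication, but we have no $q$-difference formula for $\W_1$. For $N\geq2$ we have not decided whether an irreducible module with spectrum (\ref{spectrum}) can have both properties in the same variables. By Theorem \ref{thmclass}, it would have to be a realization of some $R_\varphi$.

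{\it Further difference equations:} Proposition \ref{propbasis} gives $N$ recurrence relations for the $P_\mu$, but only one $q$-difference equation. It also makes no claim of orthogonality between polynomials of equal degree. One may ask for further $q$-difference operators that separate these polynomials.

{\it Reducible parameters:} When (\ref{crit}) fails, each relation $a_ra_sp^m=1$ produces the principal submodule found in the proof of Theorem \ref{thmirr}. It remains to describe all submodules when several such relations hold at once.

\end{document}
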